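\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\om}{\omega}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dv}{\operatorname{div}}

\title{Global Existence and Relaxation for the Navier--Stokes Equation
with Fixed Energy and Moment of Inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the planar Navier--Stokes equation constrained to conserve energy and moment of inertia, for which Caglioti, Pulvirenti and Rousset obtained global solutions near equilibrium. We remove their smallness assumption. Every probability density with finite entropy and moment of inertia, except the circular patch at which the equation is undefined, generates a global weak solution. This solution is classical outside a compact null set of times and converges exponentially to the mean field vortex.
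\end{abstract}

\section{Introduction}

Onsager's statistical theory \cite{O} describes the coherent structures of planar flows by the mean field vortices
\begin{equation}\label{MF}
\om=Z^{-1}e^{b\psi+a|x|^2/2},\qquad \psi=G*\om,\qquad G(x)=-\frac1{2\pi}\log|x| .
\end{equation}
Here the vorticity $\om$ is a probability density on $\RR^2$, $\psi$ is its stream function, and $-b$ is an inverse temperature. These states minimize the entropy $S$ at given energy $E$ and moment of inertia $I$ \cite{CLMP}, where
\[
S(\om)=\int\om\log\om,\qquad E(\om)=\frac12\int\om\,(G*\om),\qquad I(\om)=\frac12\int|x|^2\om .
\]
To obtain a dynamics leading to \eqref{MF}, Caglioti, Pulvirenti and Rousset \cite{CPR1} projected the Navier--Stokes equation, in the Wasserstein metric, onto the manifold where $E$ and $I$ are constant. The result is
\begin{gather}
\partial_t\om+\nabla^\perp\psi\cdot\nabla\om=\nu\dv\big(\nabla\om-b\,\om\nabla\psi-a\,\om x\big),\label{CNS}\\
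b=\frac{I\int\om^2-\frac1{4\pi}}{I\int\om|\nabla\psi|^2-\frac1{32\pi^2}},\qquad a=\frac{b-8\pi}{8\pi I},\label{ab}
\end{gather}
where $\nu>0$ is the viscosity and $a,b$ are the Lagrange multipliers. Chavanis \cite{Ch} had derived the same equation from kinetic theory, and \cite{PR} relates it to stochastic vortices. Smooth solutions obey
\[
\frac{d}{dt}S(\om)=-\nu\int\om\,\big|\nabla\log\om-b\nabla\psi-ax\big|^2 ,
\]
which suggests that they relax to \eqref{MF}.

Global existence and relaxation were proved in \cite{CPR2} for data in $L^p$, $p>2$, whose entropy is sufficiently close to the minimum. That paper identifies two obstacles for other data. The denominator in \eqref{ab} may vanish, as it does at a circular patch, and there is no a priori bound on the numerator. With frozen coefficients $a<0$ and $b>8\pi$, solutions blow up as in the Keller--Segel model, and the authors ask whether the constraints stabilize the flow.

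As far as we know, existence and relaxation for large data have remained open. The large-data results for related equations use structure that is absent here. The relaxation model in \cite{MR} has a maximum principle. The equation in \cite{BDM} comes from an $L^2$ projection, and its multiplier has a constant denominator. The Keller--Segel results \cite{BDP,CD,EM} concern a fixed $b<8\pi$. The recent work \cite{GKSV} constructs global weak Keller--Segel solutions under linear moment constraints, for a fixed coupling below $16\pi$.

In this work we solve the large-data problem in the class of weak solutions (Theorem \ref{main}). For every datum other than the circular patch, the denominator stays away from zero and there is a global solution that conserves $E$ and $I$ exactly. It is classical at almost all times and at all large times, and it converges exponentially to the mean field vortex. The rate comes from an entropy--entropy production inequality on the constraint manifold (Proposition \ref{LSI}). We do not decide the further question in \cite{CPR2} of whether $\|\om\|_{L^2}$ can become unbounded in finite time. We show that such an event would prevent neither continuation nor relaxation.

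The main idea is taken from Joo, Xu and Zhao \cite{JXZ}, who treat an Allen--Cahn system with nonlinear volume constraints. They extract the limit of their approximations before estimating any multiplier. They check that the constraint is nondegenerate at this limit, since degeneracy would force it to be a characteristic function. They then test the approximate equations with a smooth function attached to the limit. In our setting degeneracy again forces a characteristic function, namely the circular patch. A smooth vector field attached to the limit bounds $b$ by the square root of the entropy production, with no bound on $\int\om^2$, so both obstacles are passed at once. Bounds of this kind for volume multipliers go back to \cite{BS}. We also use the symmetrized weak formulation of Delort and Schochet \cite{D,Sc}, the truncation argument of \cite{JL,BDP,CPR2}, and Leray's argument for intervals of regularity \cite{Le}.

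We close with some notation. We write $\|\cdot\|_p$ for the norm of $L^p(\RR^2)$ and $\psi_f=G*f$. The set of probability densities with finite $S$ and $I$ is $\A$. The spaces $Y$ and $\Sigma$ are defined by the norms
\[
\|f\|_Y=\|(1+|x|^2)f\|_1+\|f\|_3,\qquad \|v\|_\Sigma=\|v\|_{H^1}+\|xv\|_2 .
\]
The space $\Sigma$ embeds compactly in $L^p$ for $2\le p<\infty$, and $\|vw\|_Y\le C\|v\|_\Sigma\|w\|_\Sigma$. For $f\in Y$, the field $\nabla\psi_f$ is continuous and vanishes at infinity, and
\begin{equation}\label{pot}
\|\nabla\psi_f\|_\infty\le C\|f\|_1^{1/4}\|f\|_3^{3/4},\qquad |\psi_f(x)|\le C\|f\|_Y\log(2+|x|).
\end{equation}

\section{Existence and Relaxation of Solutions of the Constrained Equation}

Replacing $\om(x,t)$ by $I\om(\sqrt I\,x,It/\nu)$, we may assume $I=1$. Throughout this section we put
\[
\kappa=\frac1\nu,\qquad a=\frac b{8\pi}-1,\qquad X=\nabla\psi+\frac{x}{8\pi}.
\]
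Since $\int\om\,x\cdot\nabla\psi=-\frac1{4\pi}$, the problem \eqref{CNS}--\eqref{ab} becomes
\begin{gather}
\partial_t\om+\kappa\nabla^\perp\psi\cdot\nabla\om=\dv\big(\nabla\om+x\om-b\,\om X\big),\label{eq}\\
b=b(\om):=\frac{\int\om^2-\frac1{4\pi}}{D(\om)},\qquad D(\om):=\int\om|X|^2.\label{b}
\end{gather}
We also allow $\kappa=0$. The circular patch with $I=1$ is $\om_c=\frac1{4\pi}\mathbf 1_{\{|x|<2\}}$.

For $\om\in\A$ with $v=\sqrt\om\in H^1$ and an \emph{arbitrary} $b\in\RR$, define
\[
R(\om,b)=2\nabla v+xv-bXv=2\nabla v-(ax+b\nabla\psi)v,\qquad P(\om,b)=\|R(\om,b)\|_2^2 .
\]
We set $P(\om,b)=\infty$ if $v\notin H^1$, and $P(\om)=\inf_bP(\om,b)$. With $F=4\|\nabla v\|_2^2$, integration by parts gives
\begin{equation}\label{id}
2\int\nabla v\cdot R=F+2a-b\int\om^2,\qquad \int vR\cdot x=2a\big(1-I(\om)\big).
\end{equation}
If $I(\om)=1$ and $D(\om)>0$, it also gives
\begin{equation}\label{id2}
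\int vR\cdot X=\big(b(\om)-b\big)D(\om).
\end{equation}
In that case $P(\om)=P(\om,b(\om))$ is the entropy production.

For a Lipschitz vector field $\xi$ and $\om\in\A$, let
\[
B_\xi(\om)=\frac12\iint\big(\xi(x)-\xi(y)\big)\cdot\nabla G(x-y)\,\om(x)\om(y),\qquad
L_\xi(\om)=B_\xi(\om)+\frac1{8\pi}\int\om\,x\cdot\xi .
\]
The kernel of $B_\xi$ is bounded. If $\om\in Y$, then $B_\xi(\om)=\int\om\,\xi\cdot\nabla\psi$ and $L_\xi(\om)=\int\om\,\xi\cdot X$.

\subsection{Control of the Lagrange Multiplier}

For $\sigma\in\RR$, let $K_\sigma=\{\om\in\A: I(\om)\le1,\ S(\om)\le\sigma\}$. We begin with a standard compactness property.

\begin{lemma}\label{compact}
The set $K_\sigma$ is sequentially weakly compact in $L^1$, and its elements satisfy
\begin{equation}\label{ui}
\int\om|\log\om|\le C(\sigma),\qquad \int_{\{\om>k\}}\om\le\frac{C(\sigma)}{\log k}\quad(k>1).
\end{equation}
Along weakly convergent sequences in $K_\sigma$, the functionals $S$ and $I$ are lower semicontinuous, while $E$, $B_\xi$ and $L_\xi$ with $\xi\in C_c^\infty$ are continuous.
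\end{lemma}

\begin{proof}
The inequality $-\om\log\om\le|x|^2\om+e^{-|x|^2}$ gives \eqref{ui}. Compactness follows from the Dunford--Pettis theorem and the classical lower semicontinuity of $S$ and $I$ under a second moment bound. If $\om_n\rightharpoonup\om$, then $\om_n\otimes\om_n\rightharpoonup\om\otimes\om$ in $L^1(\RR^4)$. This handles every bounded kernel.

It remains to truncate the kernel of $E$. For small $r$, the region $|x-y|>1/r$ contributes at most $Cr$, by the moment bound. Near the diagonal, the inequality $st\le e^s+t\log_+t$ gives
\[
\iint_{|x-y|<r}\log\frac1{|x-y|}\,\om(x)\om(y)\le2\pi r+\Big(\int\om\log_+\om\Big)\sup_y\int_{|x-y|<r}\om(x)\,dx .
\]
By \eqref{ui}, this tends to zero with $r$, uniformly on $K_\sigma$.
\end{proof}

Next we locate the degeneracy of the constraints. The lemma will be applied to weak limits, so it cannot assume $\om\in L^2$.

\begin{lemma}\label{patch}
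Let $\om\in\A$ and $\om\ne\om_c$.
\begin{enumerate}
\item[(i)] If $I(\om)=1$, then $E(\om)>E(\om_c)$.
\item[(ii)] If $I(\om)\le1$, then $L_\xi(\om)\neq0$ for some $\xi\in C_c^\infty(\RR^2;\RR^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is classical. Put $f=\om-\om_c$ and $\Phi=\psi_{\om_c}+|x|^2/(16\pi)$, so that
\[
E(\om)-E(\om_c)=\int f\Phi+E(f).
\]
The function $\Phi$ is constant for $|x|\le2$ and larger outside, so $\int f\Phi\ge0$. Also $E(f)>0$, because $\int f=0$, Gaussians are strictly positive definite, and $-2\log|x|=\int_0^\infty(e^{-t|x|^2}-e^{-t})\,dt/t$.

(ii) Suppose that $L_\xi(\om)=0$ for all $\xi\in C_c^\infty$. Almost every $x_0$ is a Lebesgue point of $\om$ with $\int\om(y)|x_0-y|^{-1}dy<\infty$. At such a point take $\xi(x)=\mathbf e\,\chi((x-x_0)/r)$, where $\mathbf e\in\RR^2$, $\chi$ is smooth and supported in the unit disc, and $\int\chi=1$.

Let $U$ be the disc of radius $2r$ about $x_0$. The pairs in $U\times U$ contribute at most $Cr^{-1}(\int_U\om)^2=O(r^3)$ to $B_\xi(\om)$. The other pairs contribute
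\[
\int\om(x)\,\xi(x)\cdot\Big(\int_{\RR^2\setminus U}\nabla G(x-y)\,\om(y)\,dy\Big)dx .
\]
Here $|x-y|\ge|x_0-y|/2$. By dominated convergence, the inner integral tends to $\nabla\psi(x_0)$ as $r\to0$, uniformly for $|x-x_0|\le r$. Hence
\[
0=r^{-2}L_\xi(\om)\to\om(x_0)\,\mathbf e\cdot X(x_0),
\]
and so $X=0$ a.e.\ on $\{\om>0\}$.

Calder\'on--Zygmund operators map $L\log L$ locally into $L^1$ \cite[Chapter II]{St}, so $X\in W^{1,1}_{\rm loc}$. Therefore $\dv X=\frac1{4\pi}-\om$ vanishes a.e.\ on $\{X=0\}$. Thus $\om$ takes only the values $0$ and $\frac1{4\pi}$, and $(|x|^2-4)(\om-\om_c)\ge0$. The integral of this function is $2(I(\om)-1)\le0$. Hence $\om=\om_c$, a contradiction.
\end{proof}

The following estimate is our form of the argument of \cite{JXZ}.

\begin{proposition}\label{mult}
Let $\sigma\in\RR$ and $E_1>E(\om_c)$. There is $C=C(\sigma,E_1)$ such that, for all $\om\in K_\sigma\cap Y$ with $E(\om)\ge E_1$ and all $b\in\RR$,
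\begin{equation}\label{key}
D(\om)\ge C^{-1},\qquad |b|\le C\big(1+P(\om,b)^{1/2}\big).
\end{equation}
\end{proposition}

\begin{proof}
We claim that, for some $C_0$, each such $\om$ admits $\xi\in C_c^\infty$ with $\|\xi\|_{C^1}\le C_0$ and $L_\xi(\om)\ge1$. Otherwise, choose $\om_n$ for which this fails with $C_0=n$, and extract a weak limit $\bar\om\in K_\sigma$. Since $E(\bar\om)\ge E_1$, we have $\bar\om\ne\om_c$. Lemma \ref{patch} provides $\xi$ with $L_\xi(\bar\om)=2$. By Lemma \ref{compact}, this single field satisfies $L_\xi(\om_n)\ge1$ for all large $n$, a contradiction.

With $\xi$ as in the claim, $1\le\int\om\,\xi\cdot X\le C_0D(\om)^{1/2}$. If $P(\om,b)<\infty$, then
\[
b\,L_\xi(\om)=\int\om\,(x\cdot\xi-\dv\xi)-\int vR(\om,b)\cdot\xi ,
\]
and the second bound follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{strong}
Let $\om_n\in K_\sigma$ satisfy $E(\om_n)\ge E_1>E(\om_c)$ and $P(\om_n,b_n)\le\Lambda$. Then
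\[
|b_n|+\|\sqrt{\om_n}\|_\Sigma\le C(\sigma,E_1,\Lambda).
\]
If moreover $\om_n\rightharpoonup\om$ in $L^1$ and $b_n\to b$, then $\sqrt{\om_n}\rightharpoonup\sqrt\om$ in $\Sigma$, and
\[
\om_n\to\om\ \text{ in }L^1\cap L^3,\qquad S(\om_n)\to S(\om),\qquad P(\om,b)\le\liminf P(\om_n,b_n).
\]
\end{lemma}

\begin{proof}
The bound on $b_n$ is \eqref{key}. Dropping the index, we get from \eqref{id} that
\[
F\le\sqrt{F\Lambda}+2|a|+|b|\int\om^2.
\]
The Sobolev inequality $\|g\|_2\le C\|\nabla g\|_1$ and \eqref{ui} give
\[
\int\om^2\le2k+2\int(\om-k)_+^2\le2k+C\Big(\int_{\{\om>k\}}|\nabla\om|\Big)^2\le2k+\frac{CF}{\log k}.
\]
Taking $k$ large bounds $F$, and hence the norm in $\Sigma$.

The compact embedding of $\Sigma$ gives the convergence in $L^1\cap L^3$. The moment bound and H\"older's inequality then give $\int|\om_n-\om|^{3/4}\to0$. Since $|s\log s|\le C(s^{3/4}+s^2)$, the entropies converge. Finally $R(\om_n,b_n)\rightharpoonup R(\om,b)$ in $L^2$, by \eqref{pot}.
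\end{proof}

\subsection{The Penalized Scheme}

Fix $\om_0\in\A$ with $I(\om_0)=1$ and $\om_0\ne\om_c$, and fix $\sigma\ge S(\om_0)$. Put
\[
E_0=E(\om_0),\qquad E_1=\tfrac12\big(E_0+E(\om_c)\big),\qquad \M=\{\om\in\A:I(\om)=1,\ E(\om)=E_0\}.
\]
By Lemma \ref{patch}, $E_0>E_1>E(\om_c)$. Unless indicated otherwise, constants now depend only on $E_0$ and $\sigma$. In particular, they do not depend on $\kappa$.

Let $\om_0^n$ be the value at time $1/n$ of the solution of $\partial_tf=\dv(\nabla f+xf)$ with datum $\om_0$. Then $\om_0^n\in Y$, $I(\om_0^n)=1$ and $S(\om_0^n)\le S(\om_0)$. Also $\om_0^n\to\om_0$ in $L^1$, and in $L^3$ if $\om_0\in L^3$. We let $\om_n$ solve \eqref{eq} with datum $\om_0^n$ and with \eqref{b} replaced by
\begin{equation}\label{pen}
b=b_n(t):=n\big(E(\om_0^n)-E(\om_n(t))\big).
\end{equation}

A distributional solution of \eqref{eq} on a compact time interval is called \emph{strong} if it is a weakly continuous curve of probability densities, has $I=1$, and is bounded in $L^3$. In the case \eqref{b} we also require $\inf D>0$. The local theory of strong solutions is given in Lemma \ref{local} of the Appendix. In particular, $y=\int\om^3$ satisfies
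\begin{equation}\label{L3}
y'=-6\int\om|\nabla\om|^2-4ay+2b\int\om^4 .
\end{equation}

\begin{lemma}\label{scheme}
The solution $\om_n$ is global and stays in $K_\sigma$. With $P_n=P(\om_n,b_n)$, it satisfies
\begin{equation}\label{lyap}
S(\om_n(t))+\frac{b_n(t)^2}{2n}+\int_s^tP_n=S(\om_n(s))+\frac{b_n(s)^2}{2n},\qquad 0\le s\le t .
\end{equation}
Moreover $E(\om_n(t))\to E_0$ uniformly in $t$, and for all large $n$
\begin{equation}\label{unif}
E(\om_n(t))\ge E_1,\qquad \int_0^\infty P_n\le C,\qquad \int_t^{t+1}b_n^2\le C\qquad(t\ge0).
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{local} gives $S'=-2\int\nabla v\cdot R$ and $E'=-\int vR\cdot\nabla\psi$, while $\int vR\cdot x=0$ by \eqref{id}. Hence $S'-b_nE'=-P_n$, which is \eqref{lyap} on the interval of existence. Since $b_n(0)=0$ and $S$ is bounded below, we obtain
\[
\om_n(t)\in K_\sigma,\qquad b_n^2\le Cn,\qquad \int P_n\le C.
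\]
Applying $\|g\|_2\le C\|\nabla g\|_1$ to $g=(\om_n-k)_+^2$, we find
\[
\int\om_n^4\le8k^3+8\int(\om_n-k)_+^4\le8k^3+\frac C{\log k}\int\om_n|\nabla\om_n|^2 .
\]
For $k$ large in terms of $n$, \eqref{L3} gives $y'\le C_n(1+y)$. So the solution is global. Finally, $|E(\om_n(t))-E(\om_0^n)|\le Cn^{-1/2}$, and $E(\om_0^n)\to E_0$ by Lemma \ref{compact}. The last bound in \eqref{unif} now follows from Proposition \ref{mult}.
\end{proof}

From now on $n$ is so large that \eqref{unif} holds.

\begin{lemma}\label{short}
For each $N>0$ there are $\delta(N)>0$ and $C(N)$, independent of $n$ and $s\ge0$, such that $\|\om_n(s)\|_3\le N$ implies $\|\om_n(t)\|_3\le C(N)$ for $s\le t\le s+\delta(N)$.
\end{lemma}

\begin{proof}
The Gagliardo--Nirenberg inequality for $\om^{3/2}$ reads $\int\om^4\le Cy(\int\om|\nabla\om|^2)^{1/3}$. By \eqref{L3} and Young's inequality,
\[
y'\le C\big(1+|b_n|^{3/2}\big)(1+y)^{3/2}.
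\]
By \eqref{unif} and H\"older's inequality, $(1+y)^{-1/2}$ decreases by at most $C\delta^{1/4}$ on an interval of length $\delta\le1$. Choose $\delta$ with $C\delta^{1/4}\le\frac12(1+N^3)^{-1/2}$.
\end{proof}

\subsection{The Mean Field State and the Entropy Production}

Uniqueness of the entropy minimizer on $\M$ is known \cite{CLMP,CPR2}. For large data we need uniqueness among all states with zero production, so we give a direct proof. Its symmetry step combines the isoperimetric inequality with a virial identity, as in \cite{CK}.

\begin{lemma}\label{unique}
There is exactly one pair $(\om_*,b_*)\in\A\times\RR$ with $I(\om_*)\le1$, $E(\om_*)=E_0$ and $P(\om_*,b_*)=0$. It satisfies $\om_*\in\M$ and $b_*<8\pi$. The density $\om_*$ is smooth, radial and of the form \eqref{MF}.
\end{lemma}

\begin{proof}
For existence, choose $t_n$ with $P_n(t_n)\le1/n$ and apply Lemmas \ref{compact} and \ref{strong} to $\om_n(t_n)$.

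Let $(\om,b)$ be any pair with the three properties. The equation $R=0$ gives \eqref{MF}. We have $\psi\ge-\frac1{2\pi}\log(1+|x|)-C$. If $b\ge8\pi$, this yields $\om\ge c(1+|x|)^{-4}$, which contradicts $I(\om)<\infty$. Hence $a<0$, and $I(\om)=1$ by \eqref{id}.

\emph{Symmetry.} The function $w=\log\om$ tends to $-\infty$ at infinity and solves $-\Delta w=be^w+2|a|$. It is therefore analytic, and its level sets and critical set are null. Let $A(s)$ and $\mu(s)$ be the area and the $\om$-mass of $\{w>s\}$. At regular values $s$, the isoperimetric and Cauchy--Schwarz inequalities give
\[
4\pi A(s)\le\int_{\{w=s\}}|\nabla w|\int_{\{w=s\}}\frac1{|\nabla w|}
=\big(b\mu(s)+2|a|A(s)\big)\int_{\{w=s\}}\frac1{|\nabla w|}.
\]
Multiply by $e^s$, integrate, and use the coarea formula. With $\om^\sharp$ the symmetric decreasing rearrangement, we obtain
\[
4\pi\le\int\om\,\big(b\mu(w)+2|a|A(w)\big)=\frac b2+4\pi|a|\,I(\om^\sharp).
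\]
Since $\frac b2+4\pi|a|=4\pi$, this says $I(\om^\sharp)\ge I(\om)$. Rearrangement strictly decreases $I$ unless $\om=\om^\sharp$, so $\om$ is radial.

\emph{Uniqueness.} Let $z=\log|x|$, let $m(z)$ be the mass of $\{|x|<e^z\}$, and put $p=dm/dz=2\pi|x|^2\om$. Using $m\in(0,1)$ as the variable, we have
\begin{equation}\label{rad}
\frac{dp}{dm}=2-\frac{bm}{2\pi}+ae^{2z},\qquad \int_0^1mz\,dm=-2\pi E_0,\qquad\int_0^1e^{2z}dm=2 .
\end{equation}
The function $p$ vanishes at both endpoints, and $dp/dm\in L^2(0,1)$ because $\om$ has a finite fourth moment. Thus $p\le C\sqrt{m(1-m)}$. Also $|z|\le C+|\log(m(1-m))|$, because $\om$ is bounded and $I(\om)=1$.

Take two pairs, indexed by $0$ and $1$. Subtract their differential equations, multiply by $\zeta=z_1-z_0$, and integrate by parts. The boundary terms vanish by the preceding bounds, and $\int m\zeta\,dm=0$. Hence
\[
\int_0^1\frac{(p_1-p_0)^2}{p_0p_1}\,dm=a_1\int_0^1e^{2z_1}\zeta\,dm-a_0\int_0^1e^{2z_0}\zeta\,dm .
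\]
Wherever $\zeta\neq0$ we have $2e^{2z_0}\zeta<e^{2z_1}-e^{2z_0}<2e^{2z_1}\zeta$, and the middle term has integral zero. Since $a_0,a_1<0$, the right-hand side is negative unless $\zeta\equiv0$. So the densities coincide, and then so do the multipliers, by \eqref{rad}.
\end{proof}

Objects associated with $\om_*$ will carry a star. Lemmas \ref{compact}, \ref{strong} and \ref{unique} show that, for $\rho_j\in\M\cap K_\sigma$,
\begin{equation}\label{PS}
P(\rho_j)\to0\quad\Longrightarrow\quad\sqrt{\rho_j}\rightharpoonup v_*\text{ in }\Sigma,\quad b(\rho_j)\to b_*,\quad S(\rho_j)\to S(\om_*).
\end{equation}
For $\om\in\M$, formula \eqref{MF} and the two constraints give
\begin{equation}\label{rel}
\int\om\log\frac\om{\om_*}=S(\om)-S(\om_*)+b_*E(\om-\om_*),\qquad E(\om-\om_*)=-\int(\om-\om_*)\psi_* .
\end{equation}

We next show that $\om_*$ is nondegenerate. For a fixed $b\in(0,8\pi)$, compare the spectral gap in \cite{CD}. Here the multiplier is perturbed as well.

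\begin{lemma}\label{nondeg}
Let $f=h\om_*\in Y$ with $h\in H^1_{\rm loc}$, and let $\beta\in\RR$. If
\[
\nabla h=b_*\nabla\psi_f+\beta X_*,\qquad\int f=\int|x|^2f=\int\psi_*f=0,
\]
then $f=0$ and $\beta=0$.
\end{lemma}

\begin{proof}
We have $h\in C^1$ and $|h|\le C(1+|x|^2)$, and $h-b_*\psi_f$ is radial. Let $\phi(r)$ be a real angular Fourier coefficient of $\psi_f$ of order $k\ge1$, and put $q=-\psi_*'=m/(2\pi r)>0$. Then
\[
-\phi''-\frac{\phi'}r+\frac{k^2}{r^2}\phi=b_*\om_*\phi,\qquad
-q''-\frac{q'}r+\frac q{r^2}=-\om_*'=b_*\om_*q+|a_*|r\om_* .
\]
The Wronskian $W=r(\phi'q-\phi q')$ tends to zero at $0$ and at $\infty$, and
\[
W'=r\phi\Big(\frac{k^2-1}{r^2}\,q+|a_*|r\om_*\Big).
\]
On a maximal interval where $\phi>0$, the function $W$ would increase strictly from a nonnegative value to a nonpositive one. This is impossible, and the same applies to $-\phi$. So $\phi=0$, and $f$ is radial.

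We now use the variable $z=\log r$, with $m$ and $p$ as in \eqref{rad}. Define $\theta$ by
\[
p\,\theta=\int_{|x|<e^z}f=-\int_{|x|>e^z}f .
\]
Since $\om_*'/\om_*\le a_*r/2$ for large $r$, the function $\theta$ is bounded. Differentiation gives
\[
h=\theta_z+\frac{p_z}p\,\theta,\qquad \frac{p_z}p=2-\frac{b_*m}{2\pi}+a_*e^{2z},
\]
so $|\theta_z|\le C(1+e^{2z})$. With $\Phi_*=\psi_*+|x|^2/(16\pi)$, the equation for $h$ reads $h_z=-b_*p\theta/(2\pi)+\beta\,\partial_z\Phi_*$. Substituting the formula for $h$, we obtain
\[
(p\theta_z)_z+2a_*e^{2z}p\,\theta=\beta p\,\partial_z\Phi_* .
\]
Multiply by $\theta$ and integrate over $\RR$. There are no boundary terms, and
\[
\int_\RR p\big(\theta_z^2+2|a_*|e^{2z}\theta^2\big)dz=\beta\int_{\RR^2}f\Phi_*=0 .
\]
Thus $f=0$. Then $\beta X_*=0$, and so $\beta=0$.
\end{proof}

\begin{proposition}\label{LSI}
There is $\lambda=\lambda(E_0,\sigma)>0$ such that
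\[
\lambda\big(S(\om)-S(\om_*)\big)\le P(\om)\qquad\text{for all }\om\in\M\cap K_\sigma .
\]
\end{proposition}

\begin{proof}
Otherwise there are $\rho_j\in\M\cap K_\sigma$ with $P(\rho_j)<(S(\rho_j)-S(\om_*))/j$. In this proof, write $v_j=\sqrt{\rho_j}$, $b_j=b(\rho_j)$ and
\[
\eta_j=\|v_j-v_*\|_\Sigma+|b_j-b_*|>0 .
\]
By \eqref{PS}, $v_j\rightharpoonup v_*$ in $\Sigma$ and $b_j\to b_*$. Since $\|xv_j\|_2=\|xv_*\|_2$, we also have $xv_j\to xv_*$ in $L^2$. Hence $\rho_j\to\om_*$ in $Y$.

Apply the inequality $s^2\log s^2-s^2+1\le C(s-1)^2(1+\log_+s)$ with $s=v_j/v_*$. Since $|\log v_*|\le C(1+|x|^2)$, we get
\[
\int\rho_j\log\frac{\rho_j}{\om_*}\le C\int(v_j-v_*)^2\big(1+|x|^2+v_j\big)\le C\eta_j^2 .
\]
Also $|E(\rho_j-\om_*)|\le C\|\rho_j-\om_*\|_Y^2\le C\eta_j^2$. So \eqref{rel} gives $S(\rho_j)-S(\om_*)\le C\eta_j^2$, and therefore $R(\rho_j,b_j)/\eta_j\to0$ in $L^2$.

Put
\[
g_j=\frac{v_j-v_*}{\eta_j},\qquad\beta_j=\frac{b_j-b_*}{\eta_j},\qquad f_j=\frac{\rho_j-\om_*}{\eta_j}=g_j(v_j-v_*)+2g_jv_* .
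\]
Along a subsequence, $g_j\rightharpoonup g$ in $\Sigma$ and $\beta_j\to\beta$. The strong convergence of $v_j$ above and the rapid decay of $v_*$ give $f_j\to f:=2gv_*$ in $Y$. The constraints read
\[
\int f_j=\int|x|^2f_j=\int f_j(\psi_{\rho_j}+\psi_*)=0 ,
\]
so $f$ satisfies the three integral conditions of Lemma \ref{nondeg}. Subtracting $R(\om_*,b_*)=0$ from $R(\rho_j,b_j)$, we find
\begin{equation}\label{lin}
2\nabla g_j-(a_jx+b_j\nabla\psi_{\rho_j})g_j-(\beta_jX_*+b_j\nabla\psi_{f_j})v_*\to0\quad\text{in }L^2 .
\end{equation}
In the limit, $h=2g/v_*$ solves $\nabla h=b_*\nabla\psi_f+\beta X_*$. Lemma \ref{nondeg} gives $g=0$ and $\beta=0$.

Thus $g_j\to0$ in $L^2$, and \eqref{lin} shows that
\[
4\|\nabla g_j\|_2^2+a_j^2\|xg_j\|_2^2+4a_j\|g_j\|_2^2=\|2\nabla g_j-a_jxg_j\|_2^2\to0 .
\]
Since $a_j\to a_*\ne0$, we conclude that $g_j\to0$ in $\Sigma$. This contradicts $\|g_j\|_\Sigma+|\beta_j|=1$.
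\end{proof}

\subsection{The Limit Curve and Its Relaxation}

We can now pass to the limit in the penalized scheme.

\begin{definition}
A global weak solution of \eqref{eq}--\eqref{b} with datum $\om_0$ is a curve $\om:[0,\infty)\to\M$, weakly continuous in $L^1$, with the following properties. First, $\sqrt{\om(t)}\in H^1$ for a.e.\ $t$, and $b(t)=b(\om(t))$ belongs to $L^2_{\rm loc}([0,\infty))$. Second, for all $\varphi\in C_c^\infty(\RR^2)$ and $t\ge0$,
\begin{equation}\label{weak}
\int(\om(t)-\om_0)\varphi=\int_0^t\Big[\int\om\,(\Delta\varphi-x\cdot\nabla\varphi)+b\,L_{\nabla\varphi}(\om)-\kappa B_{\nabla^\perp\varphi}(\om)\Big]ds .
\end{equation}
Third, for $s=0$ and for a.e.\ $s>0$,
\begin{equation}\label{ent}
S(\om(t))+\int_s^tP(\om)\le S(\om(s))\qquad\text{for all }t\ge s .
\end{equation}
\end{definition}

\begin{theorem}\label{main}
Let $\kappa\ge0$, and let $\om_0\in\A$ satisfy $I(\om_0)=1$, $S(\om_0)\le\sigma$ and $\om_0\ne\om_c$. There are positive constants $C,\lambda,T_*$, depending only on $E(\om_0)$ and $\sigma$, with the following properties.
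\begin{enumerate}
\item[(i)] There is a global weak solution with datum $\om_0$. It satisfies $D(\om(t))\ge C^{-1}$ for a.e.\ $t$, and $\int_t^{t+1}b^2\le C$ for all $t\ge0$.
\item[(ii)] Every global weak solution with datum $\om_0$ satisfies, for all $t\ge0$,
\[
0\le S(\om(t))-S(\om_*)\le e^{-\lambda t}\big(S(\om_0)-S(\om_*)\big),\qquad\|\om(t)-\om_*\|_1\le Ce^{-\lambda t/4}.
\]
\item[(iii)] The solution constructed in (i) is classical outside a compact null set of times contained in $[0,T_*]$. For $t\ge T_*$,
\[
\|\om(t)\|_3\le C,\qquad\|\om(t)-\om_*\|_2+|b(t)-b_*|\le Ce^{-\lambda t/16}.
\]
\item[(iv)] If $\om_0\in L^3$, this solution is strong on an initial time interval. It coincides with any strong solution with the same datum for as long as the latter exists.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Existence.} Each $\om_n$ satisfies \eqref{weak} with $b_n$ and $\om_0^n$. By \eqref{unif}, the functions $t\mapsto\int\om_n(t)\varphi$ are equicontinuous for each $\varphi$. Lemma \ref{compact} and the Arzel\`a--Ascoli theorem give a subsequence and a weakly continuous curve $\om$ in $K_\sigma$ such that
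\[
\om_n(t)\rightharpoonup\om(t)\text{ in }L^1\text{ for all }t\ge0,\qquad b_n\rightharpoonup b\text{ in }L^2_{\rm loc}.
\]
The functions $B_\xi(\om_n(t))$ and $L_\xi(\om_n(t))$ converge pointwise and boundedly, hence strongly in $L^2_{\rm loc}$. So \eqref{weak} holds with this $b$, and $\int_t^{t+1}b^2\le C$. Lemmas \ref{compact} and \ref{scheme} give $E(\om(t))=E_0$ for all $t$.

To recover the other constraint, test \eqref{weak} with $j^2\varphi(x/j)$, where $\varphi=|x|^2/2$ near the origin. Since $I(\om)\le1$, dominated convergence as $j\to\infty$ yields
\[
I(\om(t))-1=\int_0^t\Big(\frac b{4\pi}-2\Big)\big(I(\om)-1\big)\,ds .
\]
By Gronwall's inequality, $I(\om(t))=1$. Thus $\om(t)\in\M$ for all $t$.

By Fatou's lemma, the set $\mathcal G=\{s>0:\liminf P_n(s)<\infty\}$ has full measure. For $s\in\mathcal G$, take a subsequence that realizes the lower limit and along which $b_n(s)$ converges. Lemma \ref{strong} gives $P(\om(s))\le\liminf P_n(s)$ and, along this subsequence,
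\begin{equation}\label{good}
S(\om_n(s))+\frac{b_n(s)^2}{2n}\to S(\om(s)),\qquad\om_n(s)\to\om(s)\text{ in }L^3 .
\end{equation}
Pass to the limit in \eqref{lyap} along the same subsequence, using Fatou's lemma for the integral. This proves \eqref{ent} for $s\in\mathcal G$. For $s=0$, use $b_n(0)=0$ and $S(\om_0^n)\le S(\om_0)$.

It remains to identify $b$. By \eqref{good} and Lemma \ref{short},
\begin{equation}\label{restart}
s\in\mathcal G,\quad\|\om(s)\|_3<N\quad\Longrightarrow\quad\|\om(t)\|_3\le C(N)\ \text{ for }s\le t\le s+\delta(N).
\end{equation}
Let $\mathcal O$ be the open set of positive times near which $\om$ is bounded in $L^3$. By \eqref{restart}, each point of $\mathcal G\setminus\mathcal O$ is the left endpoint of a component of $\mathcal O$. There are countably many such points, so $\mathcal O$ has full measure.

On a compact interval in $\mathcal O$, the quantities $D(\om)$, $D(\om)^{-1}$ and $b(\om)$ are bounded, by \eqref{pot} and \eqref{key}. Hence
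\[
R(\om,b)=R(\om,b(\om))+(b(\om)-b)Xv
\]
is square integrable in space and time. The flux $J=vR(\om,b)-\kappa\om\nabla^\perp\psi$ is therefore integrable. Since $E(\om)$ is constant, the identity \eqref{energy} of the Appendix, together with \eqref{id} and \eqref{id2}, gives
\[
0=\int vR\cdot\nabla\psi=\int vR\cdot X=\big(b(\om)-b\big)D(\om)\qquad\text{for a.e.\ }t .
\]
Thus $b=b(\om)$ almost everywhere, which proves (i). Moreover, $\om$ is strong on compact intervals in $\mathcal O$, so it is classical on $\mathcal O$ by Lemma \ref{local}.

\medskip
\noindent\textbf{Relaxation.} Let $\om$ be any global weak solution with datum in $\M\cap K_\sigma$. By \eqref{ent}, it stays in $K_\sigma$, and there are times $t_j\to\infty$ with $P(\om(t_j))\to0$. By \eqref{PS}, $\om(t_j)\to\om_*$ in $L^1$ and $S(\om_*)\le S(\om(0))$. Since (i) applies to every datum in $\M\cap K_\sigma$, we have $S\ge S(\om_*)$ on this set.

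Put $H(t)=S(\om(t))-S(\om_*)\ge0$, and let $s$ be admissible in \eqref{ent}. Since $H(r)\ge H(t)$ for a.e.\ $r<t$, Proposition \ref{LSI} gives
\[
\big(1+\lambda(t-s)\big)H(t)\le H(s)\qquad(t\ge s).
\]
Iterate along partitions by admissible times whose mesh tends to zero, and then use \eqref{ent} again. We obtain
\begin{equation}\label{decay}
H(t)\le H(0)e^{-\lambda t},\qquad\int_t^\infty P(\om)\le H(0)e^{-\lambda t}\qquad(t\ge0).
\end{equation}

To pass from entropy to distance, we measure the length of a gradient flow trajectory, following Otto and Villani \cite{OV}. Given $\rho\in\M\cap K_\sigma$, let $\tilde\om$ be a global weak solution with datum $\rho$ and $\kappa=0$. By \eqref{weak},
\[
\Big|\frac d{dt}\int\tilde\om\varphi\Big|\le\|\nabla\varphi\|_\infty P(\tilde\om)^{1/2}.
\]
A cutoff allows $\varphi=\psi_*$. Integrate up to the times $t_j$ associated with $\tilde\om$, and let $j\to\infty$. By \eqref{decay},
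\[
\Big|\int(\rho-\om_*)\psi_*\Big|\le C\sum_{k\ge0}\Big(\int_k^{k+1}P(\tilde\om)\Big)^{1/2}\le C\big(S(\rho)-S(\om_*)\big)^{1/2}.
\]
Now \eqref{rel} and the Csisz\'ar--Kullback inequality give
\[
\|\rho-\om_*\|_1^2\le2\int\rho\log\frac\rho{\om_*}\le C\big(S(\rho)-S(\om_*)\big)^{1/2}.
\]
Taking $\rho=\om(t)$ proves (ii).

\medskip
\noindent\textbf{Eventual regularity.} We return to the solution constructed in (i). By Lemma \ref{strong}, there is $N$ such that $P(\om(s))\le1$ implies $\|\om(s)\|_3<N$. Let $\delta=\delta(N)$, and choose $T_*>\delta$ with
\[
\big(\sigma-S(\om_*)\big)e^{-\lambda(T_*-\delta)}<\delta .
\]
If $t\ge T_*$, then by \eqref{decay} the interval $(t-\delta,t)$ contains some $s\in\mathcal G$ with $P(\om(s))\le1$. By \eqref{restart}, $t\in\mathcal O$ and $\|\om(t)\|_3\le C$. Hence $[0,\infty)\setminus\mathcal O$ is a compact null subset of $[0,T_*]$. Since $b_*=b(\om_*)$ by \eqref{id2}, interpolation, \eqref{pot} and the lower bound on $D$ give
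\[
\|\om(t)-\om_*\|_2+|b(t)-b_*|\le C\|\om(t)-\om_*\|_1^{1/4}\qquad(t\ge T_*).
\]
This proves (iii).

\medskip
\noindent\textbf{Agreement with strong solutions.} If $\om_0\in L^3$, then $\om_0^n\to\om_0$ in $L^3$, so \eqref{restart} also holds for $s=0$. Thus $\om$ is strong on an initial interval.

Let $\bar\om$ be a strong solution on $[0,T]$ with the same datum and with $\|\bar\om\|_3<N$. Let $[0,t_1]$ be the largest interval on which $\om=\bar\om$. By Lemma \ref{local}, $t_1>0$. If $t_1<T$, apply \eqref{restart} at a time $s\in\mathcal G$ with $t_1-\delta(N)<s<t_1$. Then $\om$ is strong beyond $t_1$, and Lemma \ref{local} extends the equality. This contradiction proves (iv).
\end{proof}

\begin{remark}
The condition $\om_0\ne\om_c$ cannot be removed. By Lemma \ref{patch}, the constraint manifold through $\om_c$ is a single point, and $D(\om_c)=0$.
\end{remark}

\begin{remark}
In the variables of \eqref{CNS}, the excess entropy decays at least as fast as $e^{-\lambda\nu t/I}$, and the solution is classical for $t>T_*I/\nu$. The constants $\lambda$ and $T_*$ do not depend on $\nu$. No bound on $b(\om_0)$ is assumed, and $\om_0$ need not belong to $L^2$.
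\end{remark}

\section{Concluding remarks}

We have proved global existence and exponential relaxation for \eqref{CNS}--\eqref{ab} without a smallness assumption. In this sense the constraints do stabilize the flow: the denominator does not degenerate, no Dirac mass forms, and every weak solution converges to the vortex predicted by the statistical theory. The decisive estimate is \eqref{key}, in which the test field is chosen only after a weak limit has been identified. It remains open whether the exceptional set in Theorem \ref{main}(iii) can contain a positive time, and whether weak solutions are unique.

\section{Appendix}

We collect here the local theory. For \eqref{b}, a similar local result is used in \cite{CPR2}.

We first record an energy identity. Let $\om$ be a weakly continuous curve of probability densities, bounded in $Y$, with $\partial_t\om=\dv J$ and $J\in L^1((s,t)\times\RR^2)$. Then
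\begin{equation}\label{energy}
E(\om(t))-E(\om(s))=-\int_s^t\!\!\int J\cdot\nabla\psi .
\end{equation}
Indeed, the identity holds when $G$ is replaced by the smooth Lipschitz kernel $G_\varepsilon=-\frac1{4\pi}\log(\varepsilon^2+|x|^2)$. Since $|\nabla G_\varepsilon|\le|\nabla G|$ and $|\nabla G|*\om$ is bounded, we may let $\varepsilon\to0$.

\begin{lemma}\label{local}
Consider \eqref{eq} with $b$ given by \eqref{b} or by \eqref{pen}.
\begin{enumerate}
\item[(i)] A strong solution is determined by its initial value and is continuous in $Y$. After the initial time it is classical, that is, $C^1$ in $t$ and smooth in $x$. It satisfies \eqref{L3} and, in integrated form,
\[
S'=-2\int\nabla v\cdot R,\qquad E'=-\int vR\cdot\nabla\psi .
\]
\item[(ii)] In the case \eqref{pen}, a strong solution with datum $\om_0^n$ exists locally. It can be continued as long as its $L^3$ norm stays bounded.
\end{enumerate}
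\end{lemma}

\begin{proof}
\textbf{Step 1.} We remove the unbounded drift. Along a strong solution $b$ is bounded. Put
\[
\ell(t)=\exp\int_0^ta,\qquad\tau=\int_0^t\ell^{-2},\qquad\rho(x,\tau)=\ell^2\om(\ell x,t).
\]
Then
\begin{equation}\label{free}
\partial_\tau\rho=\Delta\rho-\dv(\rho V),\qquad V=\beta(\rho)\nabla\psi_\rho+\kappa\nabla^\perp\psi_\rho .
\end{equation}
In the case \eqref{b}, $\beta(\rho)$ is the expression for $b$ in \eqref{ab} with $I=I(\rho)$. In the case \eqref{pen},
\[
\beta(\rho)=n\Big(E(\om_0^n)-E(\rho)-\frac1{8\pi}\log I(\rho)\Big).
\]
Both expressions are invariant under dilations of probability densities, and they reduce to $b$ when $I=1$.

Conversely, a probability solution of \eqref{free} satisfies $dI(\rho)/d\tau=2-\beta/(4\pi)$. Setting $\ell=I(\rho)^{-1/2}$ and $dt=\ell^2d\tau$ gives $\ell'=a\ell$. This recovers a solution of \eqref{eq} with $I=1$.

\textbf{Step 2.} By \eqref{pot}, the map $\rho\mapsto\rho V\in Y$ is Lipschitz on bounded subsets of $Y$ on which $I(\rho)$ and, in the case \eqref{b}, the denominator are bounded away from zero. The heat semigroup is strongly continuous on $Y$, and
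\[
\|\nabla e^{\tau\Delta}f\|_Y\le C\tau^{-1/2}\|f\|_Y\qquad(0<\tau\le1).
\]
Distributional solutions of \eqref{free} that are bounded in $Y$ satisfy Duhamel's formula. The contraction principle therefore gives local existence, uniqueness and continuity in $Y$. Since $V$ is bounded, sign and mass are preserved.

In the case \eqref{pen}, suppose $\|\om\|_3$ is bounded on a finite $t$-interval. Then $b$, $\ell^{\pm1}$, $\tau$ and $\|\rho\|_Y$ are bounded, and $I(\rho)=\ell^{-2}$ is bounded below. So the solution continues, which proves (ii).

\textbf{Step 3.} Since $\rho V$ is bounded in $L^2$, Duhamel's formula gives $\rho\in H^s$ for $s<1$ and $\tau>0$. Multiplication by $V$ preserves these spaces, because $V\in L^\infty$ and $\nabla V\in L^3$. For $s>1$ we have
\[
\|\rho\nabla\psi_\rho\|_{H^s}\le C\|\rho\|_{H^s}\big(\|\rho\|_Y+\|\rho\|_{H^s}\big).
\]
Iterating, and using the continuity of $\beta(\rho(\tau))$, we find that $\rho$ is $C^1$ in $\tau>0$ with values in every $H^s$. Multiplying \eqref{free} by $3\rho^2$ and undoing the dilation gives \eqref{L3}.

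Next multiply \eqref{free} by $\log(1+\rho/\varepsilon)$ and use conservation of mass:
\[
\frac d{d\tau}\int\big[(\rho+\varepsilon)\log(\rho+\varepsilon)-\varepsilon\log\varepsilon\big]
=-\int\frac{|\nabla\rho|^2}{\rho+\varepsilon}+\int\frac{\rho\,V\cdot\nabla\rho}{\rho+\varepsilon}.
\]
The bracket decreases to $\rho\log\rho$ as $\varepsilon\downarrow0$. Since $V$ is bounded, Young's inequality and monotone convergence show that $\int|\nabla\rho|^2/\rho$ is integrable in time. We may then let $\varepsilon\to0$. In the original variables the result is $S'=-F-2a+b\int\om^2$, which is the asserted entropy identity by \eqref{id}. The energy identity follows from \eqref{energy} with $J=vR-\kappa\om\nabla^\perp\psi$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BDP} A. Blanchet, J. Dolbeault, B. Perthame, Two-dimensional Keller--Segel model: optimal critical mass and qualitative properties of the solutions, Electron. J. Differential Equations (2006), No. 44.
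\bibitem{BS} L. Bronsard, B. Stoth, Volume-preserving mean curvature flow as a limit of a nonlocal Ginzburg--Landau equation, SIAM J. Math. Anal. 28 (1997).
\bibitem{BDM} Z. Brze\'zniak, G. Dhariwal, M. Mariani, 2D constrained Navier--Stokes equations, J. Differential Equations 264 (2018).
\bibitem{CLMP} E. Caglioti, P.-L. Lions, C. Marchioro, M. Pulvirenti, A special class of stationary flows for two-dimensional Euler equations: a statistical mechanics description, I and II, Comm. Math. Phys. 143 (1992) and 174 (1995).
\bibitem{CPR1} E. Caglioti, M. Pulvirenti, F. Rousset, 2-D constrained Navier--Stokes equation and intermediate asymptotics, arXiv:0807.2197.
\bibitem{CPR2} E. Caglioti, M. Pulvirenti, F. Rousset, On a constrained 2-D Navier--Stokes equation, Comm. Math. Phys. 290 (2009), 651--677.
\bibitem{CD} J. F. Campos, J. Dolbeault, Asymptotic estimates for the parabolic-elliptic Keller--Segel model in the plane, Comm. Partial Differential Equations 39 (2014).
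\bibitem{CK} S. Chanillo, M. K.-H. Kiessling, Rotational symmetry of solutions of some nonlinear problems in statistical mechanics and in geometry, Comm. Math. Phys. 160 (1994).
\bibitem{Ch} P.-H. Chavanis, Kinetic theory of point vortices: diffusion coefficient and systematic drift, Phys. Rev. E 64 (2001).
\bibitem{D} J.-M. Delort, Existence de nappes de tourbillon en dimension deux, J. Amer. Math. Soc. 4 (1991).
\bibitem{EM} G. Ega\~na Fern\'andez, S. Mischler, Uniqueness and long time asymptotic for the Keller--Segel equation: the parabolic-elliptic case, Arch. Ration. Mech. Anal. 220 (2016).
\bibitem{GKSV} M. Ghosh, D. Karmakar, R. Sinha, K. Verma, A constrained log-HLS inequality and its associated Wasserstein flow, arXiv:2610.05356.
\bibitem{JL} W. J\"ager, S. Luckhaus, On explosions of solutions to a system of partial differential equations modelling chemotaxis, Trans. Amer. Math. Soc. 329 (1992).
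\bibitem{JXZ} S. Joo, X. Xu, Y. Zhao, Analysis for Allen--Cahn--Ohta--Nakazawa model in a ternary system, arXiv preprint, May 2020.
\bibitem{Le} J. Leray, Sur le mouvement d'un liquide visqueux emplissant l'espace, Acta Math. 63 (1934).
\bibitem{MR} A. Mikeli\'c, R. Robert, On the equations describing a relaxation toward a statistical equilibrium state in the two-dimensional perfect fluid dynamics, SIAM J. Math. Anal. 29 (1998).
\bibitem{O} L. Onsager, Statistical hydrodynamics, Nuovo Cimento Suppl. 6 (1949).
\bibitem{OV} F. Otto, C. Villani, Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality, J. Funct. Anal. 173 (2000).
\bibitem{PR} M. Pulvirenti, E. Rossi, The 2-D constrained NS equation and stochastic vortex theory, Rend. Lincei Mat. Appl. 23 (2012), 1--27.
\bibitem{Sc} S. Schochet, The weak vorticity formulation of the 2-D Euler equations and concentration-cancellation, Comm. Partial Differential Equations 20 (1995).
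\bibitem{St} E. M. Stein, Singular Integrals and Differentiability Properties of Functions, Princeton University Press, 1970.
\end{thebibliography}

\end{document}
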